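\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathfrak i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Turning points for arbitrary slice weights]{Turning point processes in lozenge tilings of general domains with arbitrary slice weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random lozenge tilings near a straight side of a general planar domain, when the strips parallel to that side carry an arbitrary bounded sequence of weights. The domain may have holes, and the weights away from the side are unrestricted. We prove that at non-degenerate turning points the tiling converges to the corners process of a GUE matrix plus a diagonal matrix, possibly of infinite size, which is read off from the weights. Constant and periodic weights give the GUE-corners process. For quasi-periodic and random weights the turning points fill a segment, and in a domain of size $N$ new limits appear at distance $\sqrt N$ from the side. They are indexed by planar lattices and by Poisson processes respectively.

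The main tool is a theorem of Lee--Yang type: Schur polynomials have a zero-free disc of macroscopic radius around every point where their remaining arguments have positive density.
\end{abstract}

\maketitle

\section{Introduction}

Cutting a plane partition in a box along its diagonals, starting from a side corner of the box, produces Young diagrams
$$\emptyset=\lambda(0)\prec\lambda(1)\prec\lambda(2)\prec\cdots,$$
where $\kappa\prec\lambda$ means $\lambda_1\geq\kappa_1\geq\lambda_2\geq\kappa_2\geq\cdots$. If each cube of the $t$'th slice has weight $q_t$, we get the measure
\begin{equation}\label{eq:q}
\PP\propto\prod_t q_t^{|\lambda(t)|}.
\end{equation}
In the corresponding lozenge tiling the numbers $h^t_i=\lambda_i(t)+t-i$, $1\leq i\leq t$, are the positions of the horizontal lozenges at distance $t$ from a vertical side. We call them particles. The same interlacing array occurs in any domain which has a vertical side meeting its two neighbors at angles of $120^\circ$. The places where the liquid region reaches such a side are called turning points.

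Okounkov and Reshetikhin \cite{OR} and Johansson and Nordenstam \cite{JN} predicted that the particles at a turning point behave like the eigenvalues of the corners of a GUE matrix, whatever the rest of the domain is. After the results of \cite{GP,Nov} for trapezoids, Aggarwal and Gorin \cite{AG} proved this for the uniform measure on simply connected domains. Constant weights $q_t=q$ on trapezoids were treated in \cite{MP}.

For inhomogeneous weights the known results concern exactly solvable domains. Mkrtchyan \cite{M2,Mk} showed that for plane partitions with $k$-periodic weights the turning point splits into as many as $k$ points, each carrying the GUE-corners process on a subsequence of the slices. Boutillier and Li \cite{BL} studied periodic weights with special boundary conditions. Doubly periodic Aztec diamonds were treated by Robert and Ruelle \cite{RR} and by Berggren and Bradinoff \cite{BB}. For random layered weights, global fluctuations and bulk properties were studied in \cite{BPZ,MT}. We know of no earlier description of the boundary process for quasi-periodic or random layered weights.

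In this paper we remove both the periodicity and the solvability of the domain. Write $q_t=e^{b_t-b_{t+1}}$. Each slice brings one new particle, and its macroscopic height depends on $b_t$. We show that around the height corresponding to a value $b$, the $t$'th slice looks like the spectrum of the $t\times t$ corner of
\begin{equation}\label{eq:informal}
\mathrm{GUE}+\sigma\,\mathrm{diag}(b_1-b,\ b_2-b,\ \dots),
\end{equation}
where $\sigma$ is of order $\sqrt N$ in a domain of size $N$. The domain enters only through $\sigma$ and a shift.

If the $b_t$ take finitely many values, then \eqref{eq:informal} decouples into GUE blocks, and we recover the picture of \cite{Mk} in general domains. If they are dense in an interval, the turning points fill a segment of the side. The first particles are then far apart, and they start to interact after about $\sqrt N$ slices. In this boundary layer infinitely many diagonal entries of \eqref{eq:informal} survive in the limit. For independent weights they form a Poisson process. For the two-valued quasi-periodic weights obtained from a rotation of the circle they form a projection of a strip of a planar lattice. The same description shows that the $k$ turning points of periodic weights merge when $k$ is of order $\sqrt N$.

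The corners of a finite matrix \eqref{eq:informal} were studied in \cite{FF,AvMW}. A single slice of our limits is Dyson's Brownian motion started from an infinite configuration; see \cite{FN,Joh,KT}.

When both the weights and the boundary are arbitrary, no formula suited to steepest descent is available. We express the correlation kernel through the generating function of a single particle, and control that function by showing that it has no zeros in a complex disc of fixed radius. This follows from a positivity property of individual Schur polynomials, Theorem \ref{thm:pos}, which survives summation over boundary conditions. In particular we need neither a limit shape nor the bound on height fluctuations which is the main step of \cite{AG}. The reduction to one variable is in the spirit of \cite{GP}. Theorem \ref{thm:pos} is related to Schoenberg's theorem on zeros of multiply positive sequences \cite{Sch}. Deriving Gaussian limits from zero-free regions is classical; see \cite{MS}.

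We do not treat weights which vary in the vertical direction next to the side. We also do not treat distances much larger than $\sqrt N$, where bulk statistics are expected.

\section{Notation and description of main results}

\textbf{The boundary:} Consider a finite tileable region which contains a trapezoid of width $N$, such that the short vertical side and the two slanted sides of the trapezoid belong to the boundary of the region. The rest of the region is arbitrary. It may have holes, and its lozenges may have arbitrary positive weights.

Let $B(\lambda)$ be the total weight of the tilings of the exterior of the trapezoid which are compatible with $\lambda(N)=\lambda$. These are partition functions of a planar bipartite graph with boundary vertices of one color on one face, so they are the maximal minors of a real matrix \cite[Theorem 3 and its weighted version]{Spe}:
\begin{equation}\label{eq:B}
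B(\lambda)=\det\big[f_i(\lambda_j+N-j)\big]_{i,j=1}^N\geq0 .
\end{equation}
About the boundary we assume only that \eqref{eq:B} holds, that $B\not\equiv0$, and that the real functions $f_i$ are supported in $[0,AN]\cap\Z$ for a fixed $A$.

For example, $B$ may be the indicator of one partition. A rectangular partition gives boxed plane partitions. The measures of \cite{Mk} have $B(\lambda)=s_\lambda(y)$ for a positive sequence $y$. By the Jacobi--Trudi identity they are of this form once the height is truncated.

\textbf{Weights:} With $x_t=e^{b_t}$ and $q_t=x_t/x_{t+1}$, the measure on the first $N$ slices is
\begin{equation}\label{eq:measure}
\PP=\frac1Z\,B(\lambda(N))\prod_{t=1}^Nx_t^{Y_t},\qquad Y_t=|\lambda(t)|-|\lambda(t-1)|.
\end{equation}
Here $Y_t$ counts the lozenges of one type in the $t$'th strip. A factor $z^{|\lambda(N)|}$ can be absorbed into $B$, so we are free to add a constant to all the $b_t$. The weights may depend on $N$, and we assume that
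\begin{equation}\label{eq:nu}
|b_t|\leq A,\qquad \frac1N\sum_{t=1}^N\delta_{b_t}\longrightarrow\nu\quad\text{weakly}.
\end{equation}
The second condition always holds along a subsequence. We call $b\in\R$ \emph{regular} if
$$\limsup_{\delta\to0}\frac{\nu([b-\delta,b+\delta])}{\delta}>0 .$$
By the differentiation theorem for measures, $\nu$-almost every point is regular, for every $\nu$.

Identify $f_i$ with the polynomial $\sum_hf_i(h)u^h$. The Cauchy--Binet formula gives
\begin{equation}\label{eq:Z}
Z(x_1,\dots,x_N)=\sum_\lambda B(\lambda)s_\lambda(x_1,\dots,x_N)=\frac{\det[f_i(x_j)]}{\prod_{i<j}(x_i-x_j)} .
\end{equation}
This function is symmetric. The derivatives of $\log Z$ in the variables $b_t$ are the joint cumulants of the $Y_t$.

\textbf{Scaling:} Let $b$, which may depend on $N$, converge to a regular point. Let $\mu=\mu(b)$ and $\sigma^2=\sigma^2(b)$ be the first two derivatives in $b$ of $\log Z(e^b,x_2,\dots,x_N)$. They are the mean and the variance of the only particle of the first slice when $x_1$ is replaced by $e^b$. We will see that $\sigma^2=O(N)$. To exclude frozen situations we assume
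\begin{equation}\label{eq:nondeg}
\liminf_{N\to\infty}\sigma^2/N>0 .
\end{equation}
Proposition \ref{prop:nondeg} shows that this is automatic in the main aperiodic examples.

We call $a_j=\sigma(b_j-b)$ the \emph{sources}. Fix $L$, and consider slices $1\leq t_1<\dots<t_L=T$, depending on $N$, such that for some $p\in[1,2)$
\begin{equation}\label{eq:sources}
\sup_N\sum_{j\leq T}(1+|a_j|)^{-p}<\infty,\qquad \sum_{j\leq t_l}\delta_{a_j}\longrightarrow\cA_l\quad\text{vaguely},\quad l=1,\dots,L.
\end{equation}
We regard $\cA_1\subset\dots\subset\cA_L$ as multisets. Put
$$\psi(a)=\frac a{1+a^2},\qquad \psi_\sigma(a)=\psi(a)\frac{a/\sigma}{e^{a/\sigma}-1},\qquad \bar h_t=\mu-\sigma\sum_{j\leq t}\psi_\sigma(a_j).$$
The \emph{tiling process} is the random configuration
\begin{equation}\label{eq:tilingproc}
\Big\{\Big(l,\ \frac{h^{t_l}_i-\bar h_{t_l}}{\sigma}\Big):\ l\leq L,\ i\leq t_l\Big\}\subset\{1,\dots,L\}\times\R .
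\end{equation}
Let $H$ be a $T\times T$ Hermitian matrix with density proportional to $e^{-\operatorname{tr}H^2/2}$. Let $\xi^t_i$ be the eigenvalues of the $t\times t$ corner of $H+\mathrm{diag}(a_1,\dots,a_T)$. The \emph{matrix process} is
\begin{equation}\label{eq:matrixproc}
\Big\{\Big(l,\ \xi^{t_l}_i+\sum_{j\leq t_l}\psi(a_j)\Big):\ l\leq L,\ i\leq t_l\Big\}.
\end{equation}
The shifts compensate for the repulsion by distant particles. Convergence of point processes means convergence in distribution for the vague topology.

\textbf{Main results:} Theorem \ref{thm:main} states that under the above assumptions the processes \eqref{eq:tilingproc} and \eqref{eq:matrixproc} converge to the same limit $\cX(\cA_1,\dots,\cA_L)$, which depends only on the multisets $\cA_l$. Corollaries \ref{cor:per}, \ref{cor:quasi} and \ref{cor:iid} identify the limit for periodic, quasi-periodic and random weights. Theorem \ref{thm:pos} gives the zero-free region on which the proof rests.

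The letters $C$ and $c$ denote positive constants independent of $N$, and $N$ is always large. Our estimates are proved for arbitrary sequences satisfying \eqref{eq:nu}. They therefore hold uniformly under permutations of the weights and under bounded changes of $o(N)$ of the $b_t$, as one sees by choosing the worst change for each $N$.

\section{The correlation kernel}

Let
$$P_t(u)=\prod_{j\leq t}(u-x_j),\qquad F_j(u)=\frac{Z(x_1,\dots,x_{j-1},u,x_{j+1},\dots,x_N)}{Z(x_1,\dots,x_N)} .$$
Set $\phi_t(h,h')=x_t^{h'-h-1}\mathbf 1_{h'>h}$, and add virtual particles $h^{t-1}_t=-1$. Then \eqref{eq:measure} is proportional to
$$\prod_{t=1}^N\det\big[\phi_t(h^{t-1}_i,h^t_j)\big]_{i,j=1}^t\cdot\det\big[f_i(h^N_j)\big]_{i,j=1}^N .$$
By the Eynard--Mehta theorem for such products (\cite[Lemma 3.4]{BFPS}, \cite[Theorem 4.2]{BF}), the particles form a determinantal process with kernel
\begin{multline}\label{eq:EM}
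K(t,h;t',h')=-\mathbf 1_{t<t'}(\phi_{t+1}*\dots*\phi_{t'})(h,h')\\
+\sum_{i\leq t'}(\phi_{t+1}*\dots*\phi_N*\tilde f_i)(h)\,(\phi_i*\dots*\phi_{t'})(-1,h').
\end{multline}
Here the convolutions run over $\Z_{\geq0}$, and $\tilde f_i$ is the basis of the span of the $f_i$ for which $(\phi_j*\dots*\phi_N*\tilde f_i)(-1)=\delta_{ij}$.

In terms of polynomials, $\phi_t*f$ is $(f(u)-f(x_t))/(u-x_t)$, and its value at the virtual position is $f(x_t)$. Thus $\phi_{t+1}*\dots*\phi_{t'}*f$ is the polynomial part of $fP_t/P_{t'}$, and $(\phi_j*\dots*\phi_{t'}*f)(-1)$ is the divided difference $f[x_j,\dots,x_{t'}]$.

For $i\leq t'$ it follows that $\tilde f_i=p_iP_N/P_{t'}$, where $p_i[x_j,\dots,x_{t'}]=\delta_{ij}$. The $p_i$ form a basis of the space $V$ of polynomials whose product with $P_N/P_{t'}$ lies in the span of the $f_i$. Hence $\sum_{i\leq t'}p_i\cdot(u^{h'})[x_i,\dots,x_{t'}]$ is the unique element of $V$ which interpolates $u^{h'}$ at $x_1,\dots,x_{t'}$.

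Expanding the determinant in \eqref{eq:Z} along a column shows that $F_j(u)P_N(u)/(u-x_j)$ lies in the span of the $f_i$. By continuity this remains true when some weights coincide. Since $F_j(x_j)=1$, for distinct $x_1,\dots,x_{t'}$ the Lagrange basis of $V$ consists of the polynomials
$$\frac{F_j(u)P_{t'}(u)}{(u-x_j)P'_{t'}(x_j)},\qquad j\leq t'.$$
Substituting into \eqref{eq:EM} gives the following formula, first for a large circle.

\begin{proposition}\label{prop:kernel}
If $x_1,\dots,x_T$ are distinct, then for $t,t'\leq T$ and $h,h'\geq0$
\begin{equation}\label{eq:kernel}
K(t,h;t',h')=\frac1{2\pi\ii}\oint\frac{P_t(u)}{u^{h+1}}\bigg(\sum_{j\leq t'}\frac{x_j^{h'}F_j(u)}{(u-x_j)P'_{t'}(x_j)}-\mathbf 1_{t<t'}\frac{u^{h'}}{P_{t'}(u)}\bigg)du .
\end{equation}
The integrand has no poles at the $x_j$, so the contour may be any circle centered at $0$.
\end{proposition}

The eigenvalues $\xi^t_i$ are determinantal as well \cite[Theorem 1]{FF}. Put $Q_t(z)=\prod_{j\leq t}(z-a_j)$. For distinct $a_j$, summing the telescoping series in that theorem gives, up to conjugation, the kernel
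\begin{equation}\label{eq:GUEkernel}
\frac1{2\pi\ii}\int_{\ii\R}e^{-z\xi}Q_t(z)\bigg(\sum_{j\leq t'}\frac{e^{a_j\xi'}e^{(z^2-a_j^2)/2}}{(z-a_j)Q'_{t'}(a_j)}-\mathbf 1_{t<t'}\frac{e^{z\xi'}}{Q_{t'}(z)}\bigg)dz .
\end{equation}
To compare \eqref{eq:kernel} with \eqref{eq:GUEkernel} we need Gaussian asymptotics and Gaussian bounds for the $F_j$. The next two sections provide them.

\section{A zero-free region for Schur polynomials}

Throughout this section $u=e^\zeta$. For a partition $\kappa$ with at most $n$ parts we put $\ell_i=\kappa_i+n-i$, and we call $w(\kappa)=\kappa_1-\kappa_n$ its width. We use two classical facts. By Weyl's formula, $s_\kappa(z,y_1,\dots,y_{n-1})\prod_j(z-y_j)$ is a linear combination of the monomials $z^{\ell_i}$. By Descartes' rule, a non-zero real combination of $n$ monomials has at most $n-1$ positive roots, counted with multiplicity.

\subsection{Equal and nearly equal weights}

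\begin{lemma}\label{lem:equal}
There is $\eps_0\in(0,1)$ such that, for all large $n$, we have $s_\kappa(u,\bar u,1^{n-2})>0$ whenever $|\zeta|(w(\kappa)+n)\leq\eps_0n$.
\end{lemma}

\begin{proof}
We may assume $\kappa_n=0$. The function is real, and it is positive for real $\zeta$, so it suffices to exclude non-real zeros. At such a zero, the confluent Weyl formula gives a non-trivial combination of $e^{\zeta z},e^{\bar\zeta z},1,z,\dots,z^{n-3}$ which vanishes at every $\ell_i$. The functionals
$$\varphi\mapsto\oint\frac{z^j\varphi(z)\,dz}{\prod_i(z-\ell_i)},\qquad j=0,1,$$
annihilate this combination and also the polynomials of degree at most $n-3$. Let $I_j(\zeta)$ be their values on $e^{\zeta z}$. Then $I_0(\zeta)\overline{I_1(\zeta)}$ is real at a zero.

The substitution $z=nv/\zeta$ gives $I_0/I_1=(\zeta/n)J_0/J_1$, where
$$J_j=\oint v^je^{n\Psi(v)}dv,\qquad \Psi(v)=v-\log v-\frac1n\sum_i\log\Big(1-\frac{\zeta\ell_i}{nv}\Big).$$
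Let $\zeta$ lie in the doubled disc $|\zeta|(w(\kappa)+n)\leq2\eps_0n$. The last term of $\Psi$ and its derivatives are then $O(\eps_0)$ for $1/2\leq|v|\leq2$. So $\Psi$ has a critical point $v_0=1+O(\eps_0)$, and
$$\Psi(v_0e^{\ii\theta})-\Psi(v_0)=e^{\ii\theta}-1-\ii\theta+O(\eps_0\theta^2),\qquad|\theta|\leq\pi .$$
Laplace's method on this circle gives $J_0\neq0$ and $J_1/J_0=v_0+O(n^{-1/2})$, uniformly.

For small $\eps_0$ and large $n$ we thus have $nI_0/I_1=\zeta+\zeta e(\zeta)$, where $e$ is holomorphic in the doubled disc, real on the real axis, and $|e|\leq1/4$. By Cauchy's estimate $|(\zeta e)'|\leq1/2$ in the original disc. Hence $I_0/I_1$ is not real at the non-real points of that disc.
\end{proof}

We next allow the weights to be as far from $1$ as $u$ is. This is too far for a perturbative argument. We show instead that the first zero would occur when many of the weights coincide.

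\begin{lemma}\label{lem:cluster}
Let $\eps_1=\eps_0/6$ and let $n$ be large. If $\delta(w(\kappa)+n)\leq\eps_1n$, $|\zeta|\leq\delta$ and $y\in[e^{-\delta},e^\delta]^{n-2}$, then $s_\kappa(u,\bar u,y)>0$.
\end{lemma}

\begin{proof}
Again we may assume $\kappa_n=0$. Fix an integer $D\geq0$ with $\delta(D+n)\leq\eps_1n$. We prove positivity simultaneously for all $\kappa$ with at most $n$ parts and $\kappa_1\leq D$.

Suppose first that the $y_j$ take at most three values. One of them, say $e^b$, occurs $n'-2$ times, with $n'\geq n/3$. We have $|\zeta-b|(D+n')\leq\eps_0n'$. By homogeneity and Lemma \ref{lem:equal}, $s_{\kappa'}(u,\bar u,e^b,\dots,e^b)>0$ for every $\kappa'\subset\kappa$ with at most $n'$ parts. The branching rule adds the remaining variables and preserves positivity.

Now suppose the claim fails. Then there is a zero, and by compactness we can choose one with $|\zeta|$ minimal. Fix this $u$, which is not real. By minimality, $s_\kappa(u,\bar u,y)\geq0$ for all admissible $\kappa$ and $y$. Among the pairs $(\kappa,y)$ giving zero, choose one for which as many $y_j$ as possible equal $e^{\pm\delta}$. Let $P(z)=\prod_j(z-y_j)$.

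For $M\subset\{0,\dots,D+n-1\}$, let $V_M$ be the space of real polynomials which have exponents in $M$ and are divisible by $P$. By Descartes' rule, $\dim V_M=|M|-(n-2)$ when $|M|\geq n-2$. For $M=\{\ell_1,\dots,\ell_n\}$, Weyl's formula shows that $s_\kappa(u,\bar u,y)=0$ exactly when some non-zero $g\in V_M$ vanishes at $u$.

We can arrange, without changing $y$, that $g$ is unique up to a scalar. Indeed, suppose that all of $V_M$ vanishes at $u$. Fix $M_0\subset M$ of size $n-2$, and for $m\notin M_0$ let $g_m$ span $V_{M_0\cup\{m\}}$. The polynomial $P$ is a combination of the $g_m$, and $P(u)\neq0$. So $g_{m'}(u)\neq0$ for some $m'$. Replace $M$ by $M_0\cup\{m,m'\}$, where $m\in M\setminus M_0$.

Let $y_j\neq e^{\pm\delta}$, and let $\varphi(z)$ be $s_\kappa(u,\bar u,y)$ with $y_j$ replaced by $z$. By the choice of $y$, the polynomial $\varphi$ is not identically zero. It is non-negative near its zero $y_j$, so this zero is at least double. The polynomial
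$$\varphi(z)(z-u)(z-\bar u)\frac{P(z)}{z-y_j}$$
belongs to $V_M$ and vanishes at $u$, so it is a non-zero multiple of $g$. Therefore $g/P$ vanishes at $y_j$. By Descartes' rule $g/P$ has at most one positive root. Hence all the $y_j$ different from $e^{\pm\delta}$ are equal, which contradicts the first case.
\end{proof}

\subsection{From a conjugate pair to a single variable}

\begin{lemma}\label{lem:pair}
Let $W(u,v)$ be a function of the form \eqref{eq:Z}, for instance a Schur polynomial, with all but two variables fixed at positive values. Suppose that the exponents of $u$ in $W$ lie in an interval of length $S$, and that $W(u,\bar u)>0$ for $|\zeta|<r$, where $r\leq1$. Then for every $v>0$ the function
$$\Lambda_v(\zeta)=\log\frac{W(e^\zeta,v)}{W(1,v)}$$
is holomorphic for $|\zeta|<r$. Moreover, with absolute constants $C$ and $c$:
\begin{itemize}
\item[(a)] $|\Lambda_v^{(j)}(\zeta)|\leq CSr^{1-j}$ for $j=2,3$ and $|\zeta|\leq r/2$;
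\item[(b)] $|\Lambda_v^{(j)}(\zeta)-\Lambda_{v'}^{(j)}(\zeta)|\leq Cr^{-j}$ for $j=1,2$, $|\zeta|\leq r/2$ and all $v,v'>0$;
\item[(c)] $W(u,\bar u)/W(1,1)\geq\frac12e^{2\Re\Lambda_1(\zeta)}$ for $|\zeta|\leq cr$;
\item[(d)] $W(u,\bar u)/W(1,1)\leq Ce^{2\Re\Lambda_1(\zeta)}$ for imaginary $\zeta$ with $|\zeta|\leq r/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $g_v(u)=(u-v)W(u,v)$. The three-term Pl\"ucker relation for the determinant in \eqref{eq:Z} reads
\begin{equation}\label{eq:plucker}
\Im\big(g_v(u)\overline{g_{v'}(u)}\big)=(v-v')\,\Im u\;W(u,\bar u)W(v,v').
\end{equation}
So $g_v$ has no non-real zeros in the disc, and $\Lambda_v$ is holomorphic. If $m$ is the smallest exponent of $u$, then $\Re(\Lambda_v(\zeta)-m\zeta)\leq Sr$, because the coefficients of $W$ are non-negative. The Borel--Carath\'eodory inequality gives (a).

The function $e^{\Lambda_v-\Lambda_{v'}}$ is a positive multiple of the product of $g_v/g_{v'}$ and $(u-v')/(u-v)$. On the upper half of the disc each factor stays in a half-plane, the first one by \eqref{eq:plucker}. Since $\Im(\Lambda_v-\Lambda_{v'})$ vanishes on the real axis, its absolute value is at most $2\pi$ in the disc. This gives (b). Taking $v=2$ and $v'=1$ in \eqref{eq:plucker}, and using (b), gives (d).

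Differentiating \eqref{eq:plucker} in $v$ at $v=v'=1$ gives
$$\frac{W(u,\bar u)W(1,1)}{|W(u,1)|^2}=1+|u-1|^2\,\frac{\Im U(u)}{\Im u},\qquad U(u)=\frac{\partial_vW(u,1)}{W(u,1)} .$$
The left side is positive. So the harmonic function $\Im U+Cr^{-2}\Im u$ is non-negative on the upper semicircle $|\zeta|=r/2$. It vanishes on the diameter, hence it is non-negative in the half-disc. The left side is therefore at least $1-C|\zeta|^2/r^2$, which proves (c).
\end{proof}

\subsection{The width of a slice}

Suppose that $x_1=1$ and that $|b_t|\leq R/4$ for $t\leq n$. For real $b$ put
$$\Lambda(b)=\log\E e^{bY_1},\qquad\Lambda^\kappa(b)=\log\frac{s_\kappa(e^b,x_2,\dots,x_n)}{s_\kappa(1,x_2,\dots,x_n)} .$$
Then $e^{\Lambda(b)}$ is the expectation of $e^{\Lambda^\kappa(b)}$ over $\kappa=\lambda(n)$.

\begin{lemma}\label{lem:width}
We have $\PP\big(R\,w(\lambda(n))>12n+2\Lambda(R)+2\Lambda(-R)\big)\leq e^{-n}$.
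\end{lemma}

\begin{proof}
Consider $e^{-\ell_1b}s_\kappa(e^b,x_2,\dots,x_n)\prod_{t=2}^n(e^b-x_t)$. Its derivative in $b$ is a combination of $n-1$ exponentials, so it has at most $n-2$ real zeros. By Rolle's theorem they all lie in $[-R/4,R/4]$. The function is therefore increasing for $b>R/4$. For $b\geq R/2$ this gives
$$(\Lambda^\kappa)'(b)\geq\kappa_1-\sum_{t=2}^n\frac1{e^{b-b_t}-1}\geq\kappa_1-\frac{4n}R .$$
In the same way $(\Lambda^\kappa)'(-b)\leq\kappa_n+4n/R$. Integrating, and using convexity on $[0,R/2]$, we get
$$\Lambda^\kappa(R)+\Lambda^\kappa(-R)\geq\tfrac12Rw(\kappa)-4n .$$
By the Cauchy--Schwarz inequality, $\E e^{Rw(\lambda(n))/4}\leq e^{2n+(\Lambda(R)+\Lambda(-R))/2}$. Markov's inequality finishes the proof.
\end{proof}

\subsection{Arbitrary weights}

We need two properties of the measure with a fixed last slice $\lambda(N)=\lambda$. The first is
\begin{equation}\label{eq:FKG}
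\partial_{b_i}\partial_{b_j}\log s_\lambda(e^{b_1},\dots,e^{b_N})\leq0,\qquad i\neq j.
\end{equation}
By symmetry it suffices to take $i=1$ and $j=N$. The derivative is then $-\operatorname{Cov}(|\lambda(1)|,|\lambda(N-1)|)$. The arrays form a distributive lattice on which the weight is log-modular, so \eqref{eq:FKG} follows from the FKG inequality.

The second is the identity
\begin{equation}\label{eq:laplace}
\sum_t\E Y_t^2+\sum_{t<t'}\coth\Big(\frac{b_t-b_{t'}}2\Big)(\E Y_t-\E Y_{t'})=\sum_i\lambda_i^2+\sum_{i<j}(\lambda_i-\lambda_j).
\end{equation}
It expresses the fact that the numerator and the denominator of Weyl's formula are eigenfunctions of the Laplacian in the $b_t$. Terms with $b_t=b_{t'}$ are defined by continuity. Every term on the left is non-negative, because $\log s_\lambda$ is convex and symmetric in the $b_t$.

Subtract from \eqref{eq:laplace} the same identity for the first $N-1$ slices, averaged over $\lambda(N-1)$. By interlacing, the right sides differ by at most $\lambda_1^2+2N\lambda_1$. For $\lambda_1\leq AN$ we obtain, by symmetry,
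\begin{equation}\label{eq:onerow}
\sum_{t\geq2}\coth\Big(\frac{b_t-b_1}2\Big)(\E Y_t-\E Y_1)\leq CN^2 .
\end{equation}
Let $m(b)=\partial_b\log s_\lambda(e^b,x_2,\dots,x_N)$. This function is non-decreasing, and $\E Y_1=m(b_1)$. By \eqref{eq:FKG}, $\E Y_t\geq m(b_t)$ if $b_t>b_1$, and $\E Y_t\leq m(b_t)$ if $b_t<b_1$. Applying \eqref{eq:onerow} with $b_1=-R$ and with $b_1=R$ therefore gives
\begin{equation}\label{eq:dini}
\big(m(R)-m(-R)\big)\sum_{t\geq2,\ |b_t|>R}\frac1{|b_t|}\leq CN^2 .
\end{equation}

Now suppose that $0$ is a regular point, and set $x_1=x_2=1$. We claim that there are a fixed $\delta\in(0,1)$ and $n\geq cN$, independent of $\lambda$, such that after reordering the weights we have $|b_t|\leq\delta$ for $t\leq n$ and
\begin{equation}\label{eq:good}
\PP\big(\delta(w(\lambda(n))+n)>\eps_1n\big)\leq e^{-n}.
\end{equation}
If $\nu(\{0\})>0$, take $n=\lceil\nu(\{0\})N/2\rceil$ and $\delta$ small. The event is then empty, since $w\leq AN$.

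If $\nu(\{0\})=0$, use regularity to choose $\rho>0$ such that
\begin{equation}\label{eq:rho}
\nu((-\delta,\delta))>2\rho\delta\quad\text{for arbitrarily small }\delta .
\end{equation}
This forces $\int_{b\neq0}|b|^{-1}\nu(db)=\infty$. By \eqref{eq:dini} we can fix $R$ so that $m(R)-m(-R)\leq\eps_1\rho N/4$ for all large $N$. Take $\delta$ as in \eqref{eq:rho} with $\delta(1+12/R)\leq\eps_1/2$, and put $n=\lceil\rho\delta N\rceil$. Since $\Lambda(R)+\Lambda(-R)\leq R(m(R)-m(-R))$, Lemma \ref{lem:width} gives \eqref{eq:good}.

By the branching rule,
\begin{equation}\label{eq:mix}
\frac{s_\lambda(u,\bar u,x_3,\dots,x_N)}{s_\lambda(1,1,x_3,\dots,x_N)}=\E\,\chi_{\lambda(n)}(u),\qquad\chi_\kappa(u)=\frac{s_\kappa(u,\bar u,x_3,\dots,x_n)}{s_\kappa(1,1,x_3,\dots,x_n)} .
\end{equation}
We always have $|\chi_\kappa(u)|\leq e^{2AN|\zeta|}$. Outside the event in \eqref{eq:good}, Lemma \ref{lem:cluster} and parts (a) and (c) of Lemma \ref{lem:pair} give $\chi_\kappa(u)\geq\frac12e^{-CN|\zeta|}$ for $|\zeta|\leq c\delta$. So \eqref{eq:mix} is at least
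$$\tfrac14e^{-CN|\zeta|}-e^{-n+2AN|\zeta|},$$
which is positive in a disc of fixed radius. We have proved the following theorem.

\begin{theorem}\label{thm:pos}
Assume \eqref{eq:nu}, and let $b$ be a regular point. There is $r>0$ such that for all large $N$, all partitions $\lambda$ with at most $N$ parts and $\lambda_1\leq AN$, and all $i\neq j$,
$$s_\lambda\big(e^\zeta,e^{\bar\zeta},(x_t)_{t\neq i,j}\big)>0\qquad\text{for }|\zeta-b|<r.$$
Consequently $Z$ has the same property for every boundary \eqref{eq:B}, and by Lemma \ref{lem:pair} none of the functions $F_j(e^\zeta)$ vanishes in this disc.
\end{theorem}

\section{The asymptotics of a single particle}

Shift the weights so that $b=0$. Let
$$\Lambda_{(j)}(\zeta)=\log\big(F_j(e^\zeta)/F_j(1)\big),$$
so that $\mu=\Lambda_{(1)}'(0)$ and $\sigma^2=\Lambda_{(1)}''(0)$. Apply Theorem \ref{thm:pos} and Lemma \ref{lem:pair} to $Z$ as a function of $x_1$ and $x_j$. Uniformly in $j$, in a disc of fixed radius, we get
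\begin{equation}\label{eq:taylor}
\Lambda_{(j)}(\zeta)=\mu\zeta+\tfrac12\sigma^2\zeta^2+O(N|\zeta|^3+|\zeta|),\qquad|\Lambda_{(j)}''(\zeta)|\leq CN .
\end{equation}
By Lemma \ref{lem:pair}(b), changing one weight changes $\mu$ and $\sigma^2$ by $O(1)$.

\subsection{Gaussian bounds}

\begin{proposition}\label{prop:bounds}
Assume \eqref{eq:nondeg}. Uniformly in $j$, in bounded real $s$ and in $|\theta|\leq\pi$,
$$\Lambda_{(j)}(s)-\mu s\geq cNs^2-C,\qquad|F_j(e^{\ii\theta})|\leq Ce^{-cN\theta^2}F_j(1).$$
\end{proposition}

\begin{proof}
By \eqref{eq:taylor} both bounds hold for $|s|,|\theta|\leq\theta_0$, with a fixed $\theta_0\in(0,1)$. The first extends by convexity. For the second, relabel so that $j=1$, and set $x_1=1$. We must show that $|\E e^{\ii\theta Y_1}|\leq e^{-cN}$ for $\theta_0\leq|\theta|\leq\pi$.

Take a small $\delta$ as in \eqref{eq:rho}, which is possible at every regular point, and put
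$$n=\lceil\rho\delta N\rceil,\qquad R=\sqrt{n/N},\qquad S=n/R .$$
Both $R$ and $\delta/R$ are of order $\sqrt\delta$. The constants below do not depend on $\delta$, which is fixed last. Order the weights so that $|b_t|\leq\delta$ for $t\leq n$ and $b_2=o(1)$. In the first two steps we set $x_2=1$. This changes probabilities by a factor $e^{o(N)}$, which does not affect bounds of the form $e^{-cn}$.

\emph{Step 1: the slice is narrow.} By \eqref{eq:taylor} and Lemma \ref{lem:width}, the slice $\kappa=\lambda(n)$ satisfies $w(\kappa)\leq C_1S$ with probability at least $1-e^{-n}$. Call such $\kappa$ \emph{narrow}. For narrow $\kappa$, Lemmas \ref{lem:cluster} and \ref{lem:pair} apply in a disc of radius $cR$. In a smaller disc of radius $cR$ we get
\begin{equation}\label{eq:narrow}
\chi_\kappa(e^\zeta)\geq\tfrac12e^{2\Re\Lambda^\kappa(\zeta)},\qquad|(\Lambda^\kappa)'''(\zeta)|\leq CnR^{-3}.
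\end{equation}

\emph{Step 2: the slice is spread out.} Let $\eta\in(0,1)$. Call a narrow $\kappa$ \emph{clustered} if some interval $[\ell-\eta S,\ell+\eta S]$ contains all but at most $\eta n$ of the $\ell_i$. We claim that in this case
\begin{equation}\label{eq:flat}
\Lambda^\kappa(s)+\Lambda^\kappa(-s)\leq C\eta Ss\qquad\text{for }0\leq s\leq cR .
\end{equation}
Let $m_0(s)=\partial_s\log s_\kappa(e^s,1^{n-1})$. By \eqref{eq:FKG} and homogeneity, $m_0(s-\delta)\leq(\Lambda^\kappa)'(s)\leq m_0(s+\delta)$. Weyl's formula and the Hermite--Genocchi formula for divided differences give
$$\frac{s_\kappa(e^s,1^{n-1})}{s_\kappa(1^n)}=\Big(\frac s{e^s-1}\Big)^{n-1}\E e^{sX},\qquad X=\sum_iD_i\ell_i,$$
where $(D_i)$ is uniform on the standard simplex. We have $|X-\ell|\leq\eta S+CSD$, where $D$ is a sum of $n'\leq\eta n$ of the $D_i$. Since $\E D^j\leq n'(n'+1)\cdots(n'+j-1)/n^j$, we have $\E e^{nD/2}\leq2^{\eta n}$.

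So the convex function $\log\E e^{s(X-\ell)}$ is $O(\eta n)$ for $|s|\leq cR$, and its derivative is $O(\eta S)$ on half of this interval. The factor $s/(e^s-1)$ is log-concave, so $m_0(s)-m_0(-s)\leq C\eta S$ for positive $s$ in that range. This proves \eqref{eq:flat}.

Take $s=\gamma R$ and $\eta=\gamma^2$, with $\gamma$ small. For clustered $\kappa$, Taylor's formula with \eqref{eq:narrow} and \eqref{eq:flat} gives $\chi_\kappa(e^{\ii s})\geq\frac12e^{-C\gamma^3n}$. For the other narrow $\kappa$ we have $\chi_\kappa(e^{\ii s})>0$, and always $|\chi_\kappa(e^{\ii s})|\leq1$. On the other hand, Lemma \ref{lem:pair}(d) for $Z$, together with \eqref{eq:taylor} and \eqref{eq:nondeg}, gives $\E\chi_{\lambda(n)}(e^{\ii s})\leq Ce^{-c\gamma^2n}$. Hence
$$\PP(\lambda(n)\text{ is clustered})\leq2e^{C\gamma^3n}\big(Ce^{-c\gamma^2n}+e^{-n}\big).$$
Fix $\gamma$, independently of $\delta$, so that this is at most $e^{-cn}$.

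\emph{Step 3: cancellation.} Restore $x_2$, and let $\kappa$ be narrow and not clustered. Subtracting a constant from its parts, assume $\kappa_n=0$. Write
$$G(\zeta)=\frac{s_\kappa(e^\zeta,x_2,\dots,x_n)}{s_\kappa(1,x_2,\dots,x_n)}\prod_{t=2}^n(e^\zeta-x_t)=\sum_{i=1}^ng_ie^{\ell_i\zeta}.$$
On the circle $|\zeta|=R$ we have $|G|\leq(CR)^{n-1}$. Apply $\prod_{j\neq i}(\partial_\zeta-\ell_j)$ at $\zeta=0$. Cauchy's estimates give
$$|g_i|\prod_{j\neq i}|\ell_i-\ell_j|\leq(n/R+CS)^{n-1}(CR)^{n-1}\leq(Cn)^{n-1}.$$
The $m$'th smallest factor $|\ell_i-\ell_j|$ is at least $m/2$, and more than $\eta n$ of the factors exceed $\eta S=\eta n/R$. For $R\leq\eta$ the product is therefore at least $2^{-n}(n-1)!\,(\eta/R)^{\eta n}$. Thus $|g_i|\leq C^n(R/\eta)^{\eta n}$.

For $\theta_0\leq|\theta|\leq\pi$ we have $|e^{\ii\theta}-x_t|\geq\sin\theta_0$, and so
$$\big|\E(e^{\ii\theta Y_1}\mid\lambda(n)=\kappa)\big|\leq n\,(C/\sin\theta_0)^n(R/\eta)^{\eta n}.$$
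This is at most $e^{-n}$ once $\delta$ is small. With Steps 1 and 2 this completes the proof.
\end{proof}

\subsection{Non-degeneracy}

\begin{proposition}\label{prop:nondeg}
Suppose that all the $b_t$ lie in a compact interval $J$ whose points are all regular. Suppose also that the last slice is not flat, in the sense that
$$\liminf_{N\to\infty}N^{-3}\min_{z\in\R}\E\sum_{i\leq N}(\lambda_i(N)-z)^2>0 .$$
Then $cN\leq\sigma^2(b)\leq CN$ uniformly in $b\in J$. The second hypothesis holds for boxed plane partitions whose three sides are of order $N$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:pos} and Lemma \ref{lem:pair}, the functions $N^{-1}\log F_1(e^\zeta)$ are holomorphic and uniformly bounded in a fixed neighborhood of $J$. This gives the upper bound.

If the lower bound fails, a subsequence converges to a function $\Phi$ with $\Phi''(b_0)=0$ for some $b_0\in J$. Positivity of the coefficients gives $\Re\Phi(\zeta)\leq\Phi(\Re\zeta)$. We now use the classical argument of Marcinkiewicz. If the first non-linear term of $\Phi$ at $b_0$ were $\gamma(\zeta-b_0)^m$ with $m\geq3$, then $\gamma(\cos m\theta-\cos^m\theta)\leq0$ for all $\theta$. This is impossible, since the bracket has opposite signs at $\pi/m$ and $2\pi/m$. So $\Phi$ is affine, with some slope $z_0$.

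By Lemma \ref{lem:pair}(b), $\E Y_t=Nz_0+o(N)$ and $\operatorname{Var}Y_t=o(N)$ uniformly in $t$, even if two of the $b_t$ are moved within $J$. Interpolating between $(b_t,b_{t'})$ and $(b_{t'},b_t)$ gives $\E Y_t-\E Y_{t'}=o(N)|b_t-b_{t'}|$. Average \eqref{eq:laplace} over $\lambda(N)$ and use $\sum_tY_t=\sum_i\lambda_i(N)$. We get $\E\sum_i(\lambda_i(N)-Nz_0)^2=o(N^3)$, a contradiction.
\end{proof}

\section{The point processes at the turning points}

We keep $b=0$ and assume \eqref{eq:nondeg} and \eqref{eq:sources}. Since $|a_j|\leq C\sqrt N$, the bound in \eqref{eq:sources} gives $T=o(N)$ and $\bar h_t-\mu=o(N)$ for $t\leq T$. Proposition \ref{prop:bounds} at $s=-1$ gives $\mu\geq cN$. So the positions we consider are non-negative.

\subsection{Separated sources}\label{sec:sep}

Suppose first that, for a fixed $\eps'>0$,
\begin{equation}\label{eq:sep}
|a_j|\geq\eps',\qquad|a_i-a_j|\geq\eps'(1+|a_j|)^{-8}\qquad(i,j\leq T,\ i\neq j).
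\end{equation}
Define
$$G_j(z)=F_j(e^{z/\sigma})e^{-\mu(z-a_j)/\sigma},\qquad E_t(z)=\prod_{j\leq t}e_j(z),\qquad e_j(z)=\frac{e^{z/\sigma}-x_j}{1-x_j}\,e^{z\psi_\sigma(a_j)} .$$
By \eqref{eq:taylor}, $G_j(z)=e^{(z^2-a_j^2)/2}+o(1)$ for bounded $z$ and $a_j$. By Proposition \ref{prop:bounds},
\begin{equation}\label{eq:Gbound}
|G_j(\ii y)|\leq Ce^{-cy^2-ca_j^2},\qquad|y|\leq\pi\sigma .
\end{equation}
Both statements, and hence this whole subsection, remain valid if $\mu$ and $\sigma$ are replaced by $\mu+o(\sigma)$ and $\sigma+o(\sigma)$.

In \eqref{eq:kernel} put $u=e^{z/\sigma}$, $h=\bar h_t+\sigma\xi$ and $h'=\bar h_{t'}+\sigma\xi'$. Multiply by $P_{t'}(1)/P_t(1)$, which does not change the determinants. The kernel becomes
$$\sigma^{-1}K^\circ(t,\xi;t',\xi')-\mathbf 1_{t<t'}\Pi_{t,t'}(h-h'),$$
where
\begin{equation}\label{eq:Kreg}
K^\circ(t,\xi;t',\xi')=\frac1{2\pi\ii}\int_{-\ii\pi\sigma}^{\ii\pi\sigma}\sum_{j\leq t'}\frac{e^{a_j\xi'-z\xi}\,G_j(z)}{\sigma(e^{(z-a_j)/\sigma}-1)}\,\frac{E_t(z)}{E'_{t'}(a_j)}\,dz
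\end{equation}
and $\Pi_{t,t'}$ has generating function $\prod_{t<j\leq t'}(1-x_j)/(u-x_j)$ on the unit circle. Each factor is the generating function of a geometric random variable or of its negative. So $\Pi_{t,t'}$ is a probability law. In the variable $\xi-\xi'$ its characteristic function is $E_t(\ii y)/E_{t'}(\ii y)$.

Let $|\Re z|\leq C\sigma$ and $|\Im z|\leq\pi\sigma$. We have $(\log e_j)'(0)=O(a_j^{-2})$ and $(\log e_j)''(z)=O(|z-a_j|^{-2})$. Hence
$$\log e_j(z)=O\Big(\frac{|z|+|z|^2}{a_j^2}\Big)\qquad\text{if }|a_j|\geq2|z|.$$
For every $j$ the definition gives
$$|e_j(z)|=\frac{|z-a_j|}{|a_j|}\,e^{O(1+|z|/|a_j|)}.$$
By \eqref{eq:sources}, the sum of $(|z|+|z|^2)/a_j^2$ over $|a_j|\geq2|z|$ and the sum of $1+|z|/|a_j|$ over $|a_j|<2|z|$ are both $O((1+|z|)^p)$. Together with \eqref{eq:sep} this yields
\begin{equation}\label{eq:Ebound}
\log|E_t(\ii y)|\leq C(1+|y|)^p,\qquad\log|E'_{t'}(a_j)|\geq-C(1+|a_j|)^p\log(2+|a_j|)
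\end{equation}
for $j\leq t'$. Since $p<2$, the tails of the products are uniformly close to $1$. So, locally uniformly,
$$E_{t_l}(z)\longrightarrow\mathcal E_l(z)=\prod_{a\in\cA_l}\Big(1-\frac za\Big)e^{z\psi(a)} .$$

The first denominator in \eqref{eq:Kreg} is at least $c\eps'$ in absolute value. By \eqref{eq:Gbound} and \eqref{eq:Ebound}, dominated convergence applies to both the sum and the integral. Thus $K^\circ(t_l,\xi;t_{l'},\xi')$ converges locally uniformly to
\begin{equation}\label{eq:limitkernel}
\mathcal K(l,\xi;l',\xi')=\frac1{2\pi\ii}\int_{\ii\R}\sum_{a\in\cA_{l'}}\frac{e^{z^2/2-z\xi}}{e^{a^2/2-a\xi'}}\,\frac{\mathcal E_l(z)}{\mathcal E'_{l'}(a)}\,\frac{dz}{z-a}.
\end{equation}
The rescaled law $\Pi_{t_l,t_{l'}}$ converges weakly to the law $\pi_{l,l'}$ with characteristic function $\mathcal E_l(\ii y)/\mathcal E_{l'}(\ii y)$.

Expand a correlation determinant and sum it against a continuous test function with compact support. Since $\Pi$ only leads from a slice to a later one, in each term the factors $\Pi$ arrange the points into disjoint open chains, possibly single points. There is one factor $\sigma^{-1}K^\circ$ per chain. The first point of each chain thus contributes a Riemann sum, and the other points are integrated against weakly convergent probability laws. So all correlation measures converge vaguely.

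By Hadamard's inequality, the $m$'th factorial moment of the number of points of one slice in a bounded interval is at most $C^mm^{m/2}$. The limiting moments therefore determine the law, and the tiling process converges.

The same computation applies to \eqref{eq:GUEkernel}, with $G_j(z)=e^{(z^2-a_j^2)/2}$ and $e_j(z)=(1-z/a_j)e^{z\psi(a_j)}$. It gives the same limit for the matrix process.

\subsection{General sources}

Take two sequences of processes, each of type \eqref{eq:tilingproc} or \eqref{eq:matrixproc}, which satisfy \eqref{eq:sources} with the same $\cA_1,\dots,\cA_L$. We show that the Prokhorov distance between their laws tends to zero.

Enumerate the points of $\cA_L$. Label the sources of each model injectively, so that the source with the label of a given point converges to that point and eventually first appears on the same level $l$. Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$, and fix $\eps\in(0,1)$. In both models replace the source $a$ with label $i$ by
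$$a+\eps(1+|a|)^{-4}U_i .$$

At most $C(1+|a_j|)^2$ sources lie within distance $3$ of $a_j$. A union bound shows that the new sources violate \eqref{eq:sep} with probability at most
$$C\frac{\eps'}\eps\sum_j(1+|a_j|)^{2+4-8}\leq C\frac{\eps'}\eps .$$
For $\eps'=c\eps$ we can therefore fix a realization of the $U_i$ for which both models satisfy \eqref{eq:sep} along a common subsequence. The new sources of the two models again have the same limits.

The perturbation changes each model by at most $C\eps$ in total variation. For matrices this is clear, since we only shift Gaussian entries. For tilings, the derivative of a probability with respect to $b_j$ is at most $(\operatorname{Var}Y_j)^{1/2}$. This is $O(\sigma)$ when $b_j$ lies in the disc of \eqref{eq:taylor}, and it is $O(N)$ otherwise. In both cases it is $O(\sigma(1+|a_j|))$. Since $b_j$ moves by at most $\eps\sigma^{-1}(1+|a_j|)^{-4}$, the total change is at most $C\eps\sum_j(1+|a_j|)^{-3}\leq C\eps$.

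The original $\mu$ and $\sigma$ may still be used for the perturbed tiling. Indeed, $\sigma^2$ changes by $O(T)=o(N)$. Moving the $j$'th weight changes $\mu$ by $O(1)$. It also changes $\mu$ by $O(\sigma(1+|a_j|)^{-3})$, by the Cauchy--Schwarz inequality for $\operatorname{Cov}(Y_1,Y_j)$. The smaller of these two bounds is $O(\sigma^{2/3}(1+|a_j|)^{-2})$, so $\mu$ changes by $O(\sigma^{2/3})$ in total.

By Section \ref{sec:sep}, the two perturbed processes have the same limit along the subsequence. This stays true with the original centerings. The functions $\psi$ and $\psi_\sigma$ are uniformly Lipschitz on the range of the sources, so by dominated convergence the changes of centering tend to the same constants in both models.

Hence the lower limit of the distance between the original laws is at most $C\eps$. Both $\eps$ and the two sequences were arbitrary, so the distance tends to zero. Applied to two subsequences of one sequence, this also shows that each sequence is Cauchy. The space of locally finite configurations is Polish, and we obtain the main theorem.

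\begin{theorem}\label{thm:main}
For any real sources satisfying \eqref{eq:sources}, the matrix process \eqref{eq:matrixproc} converges to a point process $\cX(\cA_1,\dots,\cA_L)$ which depends only on the multisets $\cA_l$.

Consider tilings \eqref{eq:measure} with any boundary \eqref{eq:B} and any weights satisfying \eqref{eq:nu}. Let $b$ converge to a regular point of $\nu$, assume \eqref{eq:nondeg}, and suppose that the sources $a_j=\sigma(b_j-b)$ satisfy \eqref{eq:sources}. Then the tiling process \eqref{eq:tilingproc} converges to $\cX(\cA_1,\dots,\cA_L)$.
\end{theorem}

\begin{remark}
Every nested family with $\sum_{a\in\cA_L}(1+|a|)^{-p}<\infty$ occurs as a limit in \eqref{eq:sources}: truncate it, and pad the levels with sources tending to infinity. If $\cA_L$ is finite, this identifies $\cX$ with the shifted corners process of a finite matrix. If the points of $\cA_L$ satisfy \eqref{eq:sep}, then $\cX$ is determinantal with kernel $\mathcal K(l,\xi;l',\xi')-\mathbf 1_{l<l'}\pi_{l,l'}(\xi-\xi')$, where the last term is understood as a measure.
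\end{remark}

\subsection{Periodic weights and the GUE-corners process}

Keep the slices fixed. Sources with $b_j$ away from $b$ then escape to infinity, and Theorem \ref{thm:main} gives the following.

\begin{corollary}\label{cor:per}
Let $b$ be regular and assume \eqref{eq:nondeg}. Suppose that for each fixed $j$ either $b_j=b+o(N^{-1/2})$ or $\sqrt N|b_j-b|\to\infty$. Let $n_t$ count the $j\leq t$ of the first kind. Then, jointly for finitely many fixed $t$, the configurations $\{(h^t_i-\mu)/\sigma\}_i$ converge to the spectra of the $n_t\times n_t$ corners of one GUE matrix.
\end{corollary}

The conditions on the weights hold for the periodic weights of \cite{Mk}, where $b_j$ is a periodic sequence plus a multiple of $j/N$. So the GUE-corners limits found there hold in general domains. Slices with the same $n_t$ coincide on the scale $\sqrt N$. For constant weights the corollary extends the non-degenerate case of the theorem of \cite{AG} on three adjacent sides to domains with holes, and to arbitrary weights outside the trapezoid.

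\begin{remark}
In the setting of Proposition \ref{prop:nondeg}, the map $b\mapsto\mu(b)/N$ is increasing and uniformly bi-Lipschitz on $J$. If $b_1,b_2,\dots$ are distinct and independent of $N$, then a fixed slice $t$ has one Gaussian particle near each of the heights $\mu(b_1),\dots,\mu(b_t)$. When $J$ has positive length, these turning points are dense in a segment of macroscopic length.
\end{remark}

\subsection{Quasi-periodic weights and long periods}

Let $\alpha\in(0,1)$, and let $b_t$ be the fractional part of $t\alpha$. The slice weights $q_t$ then take the two values $e^{-\alpha}$ and $e^{1-\alpha}$, in a periodic pattern if $\alpha$ is rational and in a Sturmian pattern otherwise.

For irrational $\alpha$ the measure $\nu$ is uniform on $[0,1]$, and Proposition \ref{prop:nondeg} gives \eqref{eq:nondeg}. For $b\in(0,1)$ consider the affine lattice of covolume one
$$\mathcal L_N=\big\{\big(\sigma(t\alpha-m-b),\ t/\sigma\big):\ t,m\in\Z\big\}.$$
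In a bounded part of the upper half-plane its points are, for large $N$, exactly the pairs $(a_t,t/\sigma)$. A convergent sequence of lattices has boundedly many points in each unit square. This gives the bound in \eqref{eq:sources} with $p=3/2$ whenever $T=O(\sigma)$. We obtain the following.

\begin{corollary}\label{cor:quasi}
Let $\alpha$ be irrational, and suppose that the last slice is not flat. Let $0<\tau_1<\dots<\tau_L$ and $t_l=\lfloor\tau_l\sigma\rfloor$. Suppose that along a subsequence $\mathcal L_N$ converges to an affine lattice $\mathcal L$ with no points at the heights $0,\tau_1,\dots,\tau_L$. Then along this subsequence the tiling process converges to $\cX(\cA_1,\dots,\cA_L)$, where
$$\cA_l=\{a:\ (a,\tau)\in\mathcal L,\ 0<\tau<\tau_l\},$$
counted with multiplicity.
\end{corollary}

If $\alpha$ is badly approximable, as it is for Fibonacci weights, then $|t||t\alpha-m|\geq c$ for $t\neq0$. The lattices $\mathcal L_N$ then have no short vectors, so they form a relatively compact family.

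Now let $\alpha$ be a reduced fraction with denominator $k$, where $k\to\infty$ and $k=o(N)$. Let $b\in k^{-1}\Z$ converge to a point of $(0,1)$. Each period contributes one copy of every source, and the sources are spaced by $\sigma/k$.

If $k=o(\sqrt N)$, the slices $k,2k,\dots,Lk$ converge to the GUE-corners process. If $\sigma/k\to\Delta\in(0,\infty)$, they converge to $\cX(\cA_1,\dots,\cA_L)$, where $\cA_l$ is $\Delta\Z$ with multiplicity $l$. The first of these levels is the equidistant model of \cite{Joh,KT}. So the $k$ turning points merge when the period is of order $\sqrt N$.

\subsection{Random weights}

Let the $b_t$ be independent, with a common density $\varrho$ which is supported on a compact interval $J$ and is continuous and positive there. Let $b$ be an interior point of $J$, and let $B$ be deterministic. Suppose that \eqref{eq:nondeg} holds almost surely. By Proposition \ref{prop:nondeg} this is so for boxed plane partitions, and more generally whenever the last slice is almost surely not flat.

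Let $\tilde\sigma$ be the value of $\sigma$ after the first $\lfloor N^{2/3}\rfloor$ of the $b_t$ are replaced by $b$. It is independent of those weights, and $\sigma^2-\tilde\sigma^2=O(N^{2/3})$. By the Poisson limit theorem, the points $(\tilde\sigma(b_j-b),\ j\varrho(b)/\tilde\sigma)$ converge to a Poisson process of unit intensity in $\R\times\R_+$.

Given $\tilde\sigma$, the sum of $(1+\tilde\sigma|b_j-b|)^{-3/2}$ over $j\leq C\tilde\sigma$ has bounded expectation, so it is tight. Since $\sigma/\tilde\sigma\to1$, the convergence and the tightness also hold with $\sigma$ in place of $\tilde\sigma$. By Skorokhod's representation, applied along subsequences, we may assume that the hypotheses of Theorem \ref{thm:main} hold almost surely. This proves our last result.

\begin{corollary}\label{cor:iid}
In this setting let $0<\tau_1<\dots<\tau_L$ and $t_l=\lfloor\tau_l\sigma/\varrho(b)\rfloor$. Let $\mathcal P$ be a Poisson process of unit intensity in $\R\times\R_+$, and put $\cA_l=\{a:(a,\tau)\in\mathcal P,\ \tau\leq\tau_l\}$. Then the conditional law of the tiling process given the weights converges in distribution to the conditional law of $\cX(\cA_1,\dots,\cA_L)$ given $\mathcal P$. In particular the averaged laws converge.
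\end{corollary}

\begin{remark}
The slice at distance $\tau\sigma/\varrho(b)$ from the side is thus described by Dyson's Brownian motion at time $1$, started from a Poisson process of intensity $\tau$ and defined as the limit of finite systems. This is the classical model of the transition from Poisson to GUE statistics \cite{FN}. In the tiling, the parameter of the transition is the distance from the boundary.
\end{remark}

\end{document}
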